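\documentclass[prd,aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Rapidly rotating black holes in alternative theories of gravity:\\
horizon quantities and quadrupole moments at arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rotating black holes in theories where a massless scalar couples to all quadratic curvature invariants. The geometry first departs from Kerr at second order in the couplings, where it has been known only through spin expansions and numerical solutions. At this order we obtain the free energy, entropy, temperature and horizon angular velocity in closed form for every subextremal spin. We also express the mass and current quadrupole moments, exactly in the spin, as double integrals of elementary functions. The slow-rotation series of all these quantities are shown to converge for $|J|<M^2$. We find the exact shift of the Kerr bound, which involves Catalan's constant, and show that the Gauss-Bonnet correction to the entropy diverges as the logarithm of the temperature.
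\end{abstract}
\maketitle

\section{Introduction}
General Relativity (GR) is now tested by observations of black holes (BHs), and many of these objects spin rapidly. Interpreting such tests requires predictions from competing theories over the whole range of spins. A standard family of competitors couples a scalar field to the terms quadratic in the curvature. It contains scalar Gauss-Bonnet gravity and dynamical Chern-Simons gravity.

Pani, Macedo, Crispino and Cardoso~\cite{PMCC}, extending Refs.~\cite{YP,YS}, found the correction to the Kerr metric in this family to first order in the spin. The expansion was later carried to second~\cite{YYT,AY}, fifth~\cite{Maselli} and fourteenth order~\cite{CR}, and Ref.~\cite{CR} gives an algorithm for any finite order. The multipole moments are known as series in the spin~\cite{CGMR}. Rapid rotation has been treated numerically, both at finite coupling~\cite{KKR} and perturbatively~\cite{LCY,LHorY}.

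Analytic results at arbitrary spin have so far been of two kinds. The first concerns purely metric theories, for which Reall and Santos obtained the thermodynamics~\cite{RS} and Li, Hu and Yunes the metric~\cite{HLY,LHY}. Ref.~\cite{LHY} lists the scalar-coupled theories among the future applications of its method. The second concerns the first order in the scalar couplings, where Hu, Pang and Saskowski found the scalar field in closed form~\cite{HPS}. At that order the Einstein-frame metric of a neutral BH is still Kerr.

In this work we treat the second order in the couplings, where the scalar backreacts, without expanding in the spin. We obtain the horizon quantities in closed form and the quadrupole moments as explicit integrals. Both follow from variational identities that bypass the metric perturbation. We do not construct the metric functions in the strong-field region.

\section{Gravity with curvature-squared couplings}
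We use $G=c=1$ and the normalization of Ref.~\cite{PMCC},
\be
S_{\rm grav}=\frac{1}{16\pi}\int d^4x\sqrt{-g}\left[R-2(\nabla\phi)^2+f_1R^2+f_2R_{ab}R^{ab}+f_3R_{abcd}R^{abcd}+f_4R_{abcd}{}^*R^{abcd}\right],\label{action}
\ee
with $f_i=\eta_i+\alpha_i\phi+{\cal O}(\phi^2)$. All coefficients in the $f_i$ count as small and of the same order. To second order, the terms quadratic in the Ricci tensor do not affect the solution, and the $\eta_i$ only add a topological constant to the entropy, which we drop. What remains is $\alpha=\alpha_3+i\alpha_4$. As in the works above, we consider the stationary, axisymmetric, asymptotically flat deformation of Kerr with a regular Killing horizon and $\phi\to0$ at infinity.

Let $M$ and $J=aM\geq0$ be the mass and angular momentum. We parametrize the spin by
\be
\chi=\frac{J}{M^2}=\sin\vartheta,\qquad \sigma=\cos\vartheta,\qquad z=\tan^2\frac{\vartheta}{2}=\frac{1-\sigma}{1+\sigma}.
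\ee
Functions of the Boyer-Lindquist coordinates $(r,\theta)$ are always written in units $M=1$, with
\be
s=r-1,\quad x=\cos\theta,\quad \Delta=s^2-\sigma^2,\quad b=ia,\quad u=r-bx.
\ee
We also define
\be
L=\partial_s\Delta\partial_s+\partial_x(1-x^2)\partial_x,\qquad \av{X}=\int_\sigma^\infty ds\int_{-1}^1dx\,X .
\ee
On Kerr, ${\cal K}\equiv R_{abcd}R^{abcd}+iR_{abcd}{}^*R^{abcd}=48/u^6$, which fixes our orientation. The scalar equation $4\Box\phi=-\re(\bar\alpha{\cal K})$ then gives
\be
\phi=\re(\bar\alpha Z),\qquad -LZ={\cal S}\equiv\frac{12\bar u}{u^5}.\label{Zeq}
\ee
Its regular, decaying solution is~\cite{HPS}
\be
Z=P+\eth^2\Phi\big|_{\mu=1},\qquad P=\frac1u+\frac1{u^2}+\frac1{u^3},\qquad \eth=\frac1\mu\partial_\mu .\label{Z}
\ee
Here $\Phi$ is the elementary generating function of Ref.~\cite{LHY}, which solves $L\Phi=(s+\mu-bx)^{-2}$. It is written out in Eq.~\eqref{Phi}.

\section{Black holes with arbitrary spin}
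The free energy is computed in Appendix~\ref{app:G}, and we state the outcome here. Define
\be
\lambda(\vartheta)=\ln\frac{\cos(\vartheta/2)}{\cos\vartheta},\qquad
\Lambda=\int_0^\vartheta\lambda(t)\,dt={\rm Cl}_2(\pi-\vartheta)-\tfrac12{\rm Cl}_2(\pi-2\vartheta),
\ee
where ${\rm Cl}_2$ is the Clausen function. At fixed temperature $T$ and horizon angular velocity $\Omega_H$, and for all $0\leq\chi<1$, the Gibbs free energy changes by
\be
\delta G=-\frac{F(\chi)}{8M^3},\qquad F=\alpha_3^2\,(I_1+I_2)+\alpha_4^2\,(I_1-I_2),\label{G}
\ee
where
\begin{align}
I_1={}&\frac{3\Lambda}{2\chi^{11}}-\frac{\sigma(3+2\chi^2)\lambda}{2\chi^{10}}-\frac{\sigma(1-\sigma)^3(3+\sigma)\vartheta}{2\chi^{11}}\nn\\
&+\frac{13-14\chi^2+4\chi^4-7\chi^6+8\chi^8-\sigma(13-9\chi^2-8\chi^6+4\chi^8)}{4\chi^{10}},\label{I1}\\
I_2={}&\frac{2\vartheta\sin5\vartheta-4\lambda\cos5\vartheta}{5\chi^6}
-\frac{714-3997z-7616z^2+12642z^3-1666z^4+67z^5}{6720z^2}.\label{I2}
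\end{align}
There is no $\alpha_3\alpha_4$ term, and $F>0$ whenever $\alpha\neq0$.

The entropy at fixed $M$ and $J$ changes by $-\delta G/T$. The first law then gives
\begin{align}
S&=2\pi M^2(1+\sigma)\left[1+\frac{F}{4\sigma M^4}\right],\label{S}\\
T&=\frac{\sigma}{4\pi M(1+\sigma)}\left\{1+\frac{1}{4M^4}\left[\chi F'+\left(1+\frac{1-\sigma}{\sigma^2}\right)F\right]\right\},\label{T}\\
\Omega_H&=\frac{\chi}{2M(1+\sigma)}-\frac{1}{8M^5}\left[\sigma F'+\frac{\chi z}{\sigma}F\right],\label{Om}
\end{align}
where $F'=dF/d\chi$.

The poles of Eqs.~\eqref{I1} and \eqref{I2} at $\chi=0$ cancel, and
\be
F=\alpha_3^2\left(\frac{73}{120}-\frac{21}{80}\chi^2-\frac{20687}{403200}\chi^4\right)+\alpha_4^2\left(\frac{709}{1792}\chi^2+\frac{1655}{10752}\chi^4\right)+{\cal O}(\chi^6).
\ee
For slow rotation this gives $M^4\delta T/T=\frac{73}{480}\alpha_3^2$ and $M^4\delta\Omega_H/\Omega_H=\frac{21}{80}\alpha_3^2-\frac{709}{1792}\alpha_4^2$. The same values follow from the metric of Ref.~\cite{PMCC} once it is written in terms of the physical mass.

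In the opposite limit $\sigma\to0$, $\Lambda$ tends to Catalan's constant ${\sf C}=0.91596\ldots$. Up to ${\cal O}(\sigma^2\ln\sigma)$,
\be
I_1=1+\frac{3{\sf C}}{2}+\sigma\left[4\ln(\sqrt2\sigma)-\frac32-\frac{3\pi}{4}\right],\qquad
I_2=\frac\pi5-\frac{3}{140}+\sigma\left[4\ln(\sqrt2\sigma)+\frac{671}{210}\right].\label{near}
\ee
The inverse powers of $\sigma$ in Eqs.~\eqref{S}--\eqref{Om} arise because the zero of $T$ moves. It is then better to hold $T$ and $J$ fixed. In that ensemble the free energy is again shifted by Eq.~\eqref{G}, with $\sigma=4\pi T\sqrt J+{\cal O}(T^2)$. Taking $T\to0$ after the expansion in the couplings, we find $M=\sqrt J-F(1)/(8J^{3/2})$, that is
\be
\frac{J}{M^2}\bigg|_{T\to0}=1+\frac{\alpha_3^2}{4M^4}\left(\frac{137}{140}+\frac{3{\sf C}}{2}+\frac\pi5\right)+\frac{\alpha_4^2}{4M^4}\left(\frac{143}{140}+\frac{3{\sf C}}{2}-\frac\pi5\right).\label{bound}
\ee
The two brackets equal $2.9808$ and $1.7671$, so both couplings raise the Kerr bound. Solutions with $J>M^2$ were found numerically in dilatonic Gauss-Bonnet gravity in Ref.~\cite{KKR}.

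Differentiating the free energy with respect to $T$ gives, up to terms that vanish with $T$,
\be
S=2\pi J+\frac{\pi\alpha_3^2}{2J}\left[8\ln\left(4\pi T\sqrt{2J}\right)+\frac{1018}{105}-\frac{3\pi}{4}\right]-\frac{\pi\alpha_4^2}{2J}\left[\frac{493}{105}+\frac{3\pi}{4}\right].\label{Sext}
\ee
The logarithms in $I_1$ and $I_2$ cancel for the Chern-Simons coupling and add for the Gauss-Bonnet coupling. This matches the known behavior of the scalar on the extremal horizon, where it is finite in the first case and divergent in the second~\cite{ChenStein,LHorY,HPS}. Entropies of the deformed near-horizon geometries were studied in Ref.~\cite{ChenStein}. Cano and David asked whether the entropy has an extremal limit when the dilaton is massless~\cite{CD}. Equation~\eqref{Sext} shows that at this order it does not.

\section{Multipolar and geodesic structure}
Far from the BH, $\phi\simeq q/r$. Integrating Eq.~\eqref{Zeq} gives the known charge~\cite{PS}
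\be
q=\frac{\alpha_3\,\sigma}{M(1+\sigma)}.
\ee
At fixed $M$ and $J$, the lowest Geroch-Hansen moments that change are the mass quadrupole $M_2$ and the current quadrupole $S_2$. To write them we introduce the polynomials
\begin{gather}
v=s-bx,\qquad D=v\bar v-1,\qquad \varrho=s^2-\sigma^2x^2,\qquad Y=\Delta(1-x^2),\qquad V=3v^2Y-2D\varrho,\nn\\
\nu=24vY-16s\Delta-16b\sigma^2x(1-x^2),\qquad H=(3s^2-\sigma^2)(3x^2-1),\label{polys}
\end{gather}
and the rational functions
\be
A={\cal R}[V]+\frac{48\bar u}{u^5}(\nu+4uH),\qquad B={\cal R}[Y],\qquad
{\cal R}[X]\equiv12\left[L\!\left(\frac{X}{u^4}\right)+\frac{LX}{u^4}-\frac{8\bar vX}{u^5}\right].\label{AB}
\ee
In Appendix~\ref{app:Q} we show that, for all $0\leq\chi<1$,
\begin{align}
M_2&=-\chi^2M^3-\frac{Mq^2}{3}+\frac{\alpha_3^2\av{\re Z\,\re(A+B)}+\alpha_4^2\av{\im Z\,\im(A+B)}}{16M},\label{M2}\\
S_2&=\frac{\alpha_3\alpha_4}{16M}\av{Z(A-B)}.\label{S2}
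\end{align}
The integrals are real and absolutely convergent. They have finite limits as $\chi\to1$, even though the scalar then diverges on the horizon if $\alpha_3\neq0$ (Appendix~\ref{app:conv}).

As a check, we insert the slowly rotating scalar of Ref.~\cite{PMCC}. Up to ${\cal O}(\chi^4)$, the two integrals in Eq.~\eqref{M2} become $\frac43-\frac{6534}{875}\chi^2$ and $\frac{201}{28}\chi^2$. The static part cancels against $Mq^2/3$, as spherical symmetry requires. At leading order in the spin this leaves
\be
M_2=-\chi^2M^3\left[1+\frac{4463}{10500}\frac{\alpha_3^2}{M^4}-\frac{201}{448}\frac{\alpha_4^2}{M^4}\right].
\ee
These are the coefficients $\frac{4463}{2625}\zeta$ of Ref.~\cite{AY} and $-\frac{201}{1792}\zeta$ of Ref.~\cite{YYT}, whose couplings are $\zeta=\alpha_3^2/(4M^4)$ and $\zeta=4\alpha_4^2/M^4$ respectively. There they were found by solving the field equations for the metric.

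These moments control wide orbits of minimally coupled particles, as in GR~\cite{Ryan}. Let $\delta M_2=M_2+\chi^2M^3$. At large $r$ the Newtonian potential changes by $-(\delta M_2+Mq^2/3)P_2(x)/r^3$, and the meridional metric acquires the factor $1-q^2\sin^2\theta/r^2$ (Appendix~\ref{app:Q}). For a circular equatorial orbit of frequency $\Omega$, the radial and vertical epicyclic frequencies therefore shift by
\be
\frac{\delta\Omega_r}{\Omega}=\left(\frac{3\,\delta M_2}{2M^3}+\frac{q^2}{M^2}\right)(M\Omega)^{4/3},\qquad
\frac{\delta\Omega_\theta}{\Omega}=-\frac{3\,\delta M_2}{2M^3}(M\Omega)^{4/3},
\ee
to leading order in $M\Omega$ and exactly in the spin.

\section{Discussion and Conclusion}
We have determined the leading corrections to the horizon quantities and quadrupole moments of a Kerr BH in the theory~\eqref{action}, for every subextremal spin. The results sum the corresponding slow-rotation series to all orders. Appendix~\ref{app:conv} shows that these series converge for $|\chi|<1$, and that the radius of convergence for the free energy is exactly one. If the two invariants couple to separate scalars, as for the dilaton and axion of the heterotic string, their contributions simply add. Equations~\eqref{G} and \eqref{M2} then still hold, and $S_2=0$.

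All our statements concern the second order in the couplings. For $\alpha_3\neq0$ the expansion is not uniform as $T\to0$, so Eq.~\eqref{bound} does not imply that a regular extremal BH exists. The range of validity near extremality is examined in Ref.~\cite{LHorY}.

We have not obtained the frequencies of the innermost stable circular orbit and of the light ring at arbitrary spin. A possible route is to replace the tidal field of Appendix~\ref{app:Q} by the field of an orbiting ring. Our formulas can also serve as exact benchmarks for spectral solutions~\cite{LCY} and for a future reconstruction of the full metric.

\appendix
\section{The free energy}\label{app:G}
In the appendices $M=1$, so that $a=\chi$. We take $0<a<1$; the static case follows by continuity.

\subsection{Reduction to two integrals}
We follow the reasoning of Ref.~\cite{RS}. The Euclidean action is stationary at fixed $T$ and $\Omega_H$, so only its explicit dependence on $\alpha_i$ contributes to $\partial G/\partial\alpha_i$. The boundary terms of the curvature couplings vanish at infinity. Since $\delta G$ is quadratic in the couplings,
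\be
\delta G=\frac12\sum_i\alpha_i\frac{\partial G}{\partial\alpha_i}=-\frac{1}{32\pi}\int d^3x\sqrt{-g}\,\phi\re(\bar\alpha{\cal K})=\frac14\av{\phi L\phi}.
\ee
An integration by parts shows that this is negative. Complex conjugation of $Z$ and ${\cal S}$ is the same as $x\to-x$. We therefore get Eq.~\eqref{G} with the real integrals
\be
I_1=\av{\bar Z{\cal S}},\qquad I_2=\av{Z{\cal S}}.
\ee

\subsection{The generating function}
Let $i$ run cyclically over $(0,+,-)$, and set
\be
\xi_0=\frac{s-\sigma}{2\sigma},\qquad \xi_\pm=\frac{1\pm x}{2},\qquad y_0=2\sigma,\qquad y_\pm=\sigma+\mu\mp b .
\ee
Then $\ell\equiv s+\mu-bx=\sum_iy_i\xi_i$, and the exterior is the region $\xi_i\geq0$. We write the generating function as
\be
\Phi=-\int_0^\infty\frac{d\tau}{\ell_\tau},\qquad \ell_\tau=\Pi\sum_iy_i(\tau)\xi_i,\qquad y_i(\tau)=\frac{y_i}{1+y_i\tau},\qquad \Pi=\prod_i(1+y_i\tau).\label{Phi}
\ee
The integral is elementary because $\ell_\tau$ is quadratic in $\tau$. Explicitly, $\ell_\tau=c_1s+c_2x+c_3$ with $c_1=(1+y_+\tau)(1+y_-\tau)$, $c_2=-b(1+2\sigma\tau)$ and $c_3=\mu+y_+y_-\tau(1+\sigma\tau)$. Comparing coefficients of $s$, $x$ and $1$ gives
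\be
L\frac1{\ell_\tau}=-\frac{2\left[c_3(c_1s-c_2x)+\sigma^2c_1^2-c_2^2\right]}{\ell_\tau^3}=\partial_\tau\frac{\Pi}{\ell_\tau^2}.
\ee
Hence $L\Phi=\ell^{-2}$. Equation~\eqref{Z} follows from
\be
LP=-{\cal S}-p,\qquad p\equiv\eth^2\ell^{-2}\big|_{\mu=1}=\frac{6}{u^4}+\frac{2}{u^3}.
\ee

Let a prime denote the replacement $(\mu,b)\to(\mu',b')$, and define $K=-\av{\Phi\,\ell'^{-2}}$. The operator $L$ is symmetric on regular, decaying functions, so
\be
\av{Z'{\cal S}}=\av{P'{\cal S}-p'P}+\eth^2\eth'^2K\big|_{\mu=\mu'=1}.\label{split}
\ee
This is $I_1$ for $b'=-b$ and $I_2$ for $b'=b$.

\subsection{The kernel}
Direct integration gives $\av{(\sum_iw_i\xi_i)^{-3}}=2\sigma/(w_0w_+w_-)$ for $\re w_i>0$. We combine this with $X_1^{-1}X_2^{-2}=\int_0^\infty2t\,(X_1+tX_2)^{-3}dt$ and do the $t$ integral by partial fractions:
\be
K=\frac{4\sigma}{\prod_iy_iy_i'}\int_0^\infty d\tau\,W,\qquad
W=\prod_ky_k(\tau)\sum_i\frac{q_i\ln q_i}{\prod_{j\neq i}(q_j-q_i)},\qquad q_i=\frac{y_i(\tau)}{y_i'}.
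\ee
Integrals of this type are Aomoto dilogarithms~\cite{Aomoto}, and a primitive can be written down. With $l_{jk}=\ln(y_k/y_j)$ and ${\cal L}(w)=\int_0^w\frac t2\coth\frac t2\,dt$, define
\be
{\cal A}(y,y')=\sum_{(ijk)\ {\rm cyclic}}\left[{\cal L}(l_{jk}-l'_{jk})-{\cal L}(l_{jk})+{\cal L}(l'_{jk})-\tfrac12l'_{jk}\ln y_i\right].\label{Acal}
\ee
All $y_i$ and $y_i'$ lie in the right half-plane, so principal branches apply. Using $dy_i/d\tau=-y_i^2$, and evaluating $y_i$ at $\tau$ throughout,
\be
\frac{d{\cal A}}{d\tau}=\sum_{\rm cyclic}\frac{y_jq_k-y_kq_j}{q_k-q_j}\ln\frac{q_k}{q_j}=-W\det\left[1,\frac1{y_i},\frac1{y_i'}\right].
\ee
The second equality follows by collecting the coefficient of each $\ln q_i$. The determinant does not depend on $\tau$, because $1/y_i(\tau)=1/y_i+\tau$. Also, ${\cal A}\to0$ as $\tau\to\infty$. Evaluating the determinant at $\tau=0$, we obtain
\be
K=\frac{{\cal A}(y,y')}{b(\sigma^2+b'^2-\mu'^2)-b'(\sigma^2+b^2-\mu^2)},\label{K}
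\ee
where zeros of the denominator are removable.

\subsection{Evaluation}
From now on let $y=\sigma+\mu-ia$, $\tilde y=y-2\sigma$, $l(\mu)=\ln(y/2\sigma)$ and $l'=l(\mu')$. At $\mu=1$,
\be
l=\lambda-\frac{i\vartheta}{2},\qquad \frac1y=\frac{1+i\sqrt z}{2},\qquad \frac1{\tilde y}=\frac{1+i/\sqrt z}{2}.\label{base}
\ee
For the first term of Eq.~\eqref{split} we use polar coordinates in the $(r,ax)$ plane. With $N=j+k-2$,
\be
\av{u^{-j}\bar u^{-k}}=\frac{2}{aN}\int_0^{\vartheta/2}d\psi\,\cos[(j-k)\psi]\left[\left(\frac{\cos\psi}{1+\sigma}\right)^N-\left(\frac{\sin\psi}{a}\right)^N\right].
\ee
Summing over the monomials gives
\begin{align}
\av{P{\cal S}-pP}&=\frac{133-6265z+2191z^2-51z^3}{3360},\label{E2}\\
\av{\bar P{\cal S}-\bar pP}&=-\frac{(3+8z+3z^2)\vartheta}{8a^5}+\frac{3+22z+71z^2+12z^3-55z^4-18z^5-3z^6}{128z^2}.\label{E1}
\end{align}

\emph{The case $b'=b$.} Equations~\eqref{Acal} and \eqref{K} give
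\be
K=\frac{\cal A}{b(\mu^2-\mu'^2)},\qquad \partial_\mu{\cal A}=2i\im\left[\frac{\bar l'}{y}-\frac{l}{\tilde y}\right].
\ee
In the variable $\epsilon=(\mu^2-1)/2$ we have $\eth=\partial_\epsilon$. The Taylor coefficient of order $(2,2)$ of ${\cal A}/(\epsilon-\epsilon')$ is the sum of the coefficients of orders $(5,0)$, $(4,1)$ and $(3,2)$ of ${\cal A}$. With $l_k=\eth^k\ln y$ and $\tilde l_k=\eth^k\ln\tilde y$, this yields
\be
\eth^2\eth'^2K=\frac{1}{30a}\im\left[l_5\bar l+5l_4\bar l_1+10l_3\bar l_2-l\tilde l_5-4l_1\tilde l_4-6l_2\tilde l_3-4l_3\tilde l_2-l_4\tilde l_1\right].
\ee
At $\mu=1$ and with $t=1/y$,
\begin{gather}
l_1=t,\qquad l_2=-t-t^2,\qquad l_3=3t+3t^2+2t^3,\qquad l_4=-15t-15t^2-12t^3-6t^4,\nn\\
l_5=105t+105t^2+90t^3+60t^4+24t^5 .
\end{gather}
The $\tilde l_k$ are the same polynomials in $1/\tilde y$. Inserting Eq.~\eqref{base},
\be
\eth^2\eth'^2K=\frac{2\vartheta\sin5\vartheta-4\lambda\cos5\vartheta}{5a^6}+\frac{(1+z)(5z^4-393z^3+377z^2+673z-102)}{960z^2}.
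\ee
Adding Eq.~\eqref{E2} gives Eq.~\eqref{I2}.

\emph{The case $b'=-b$.} Now $K=i{\cal A}/[2a(2a^2+\epsilon+\epsilon')]$, and
\be
\partial_\mu(i{\cal A})=2\im\left[\frac{l+l'}{2\sigma+\mu+\mu'}-\frac{l-\bar l'}{\mu-\mu'-2ia}+\frac{l}{\tilde y}-\frac{l'}{y}\right].\label{dA}
\ee
Let $a_{jk}=\partial_\mu^j\partial_{\mu'}^k(i{\cal A})$ at $\mu=\mu'=1$; these are symmetric in $j$ and $k$. At that point Eq.~\eqref{Acal} reads
\be
{\cal A}={\cal L}(2i\vartheta)-4{\cal L}(i\vartheta)-4i\im{\rm Li}_2\!\left(-ie^{i\vartheta}\tan\tfrac\vartheta2\right).
\ee
The $\vartheta$ derivative of the first two terms is $-2i\vartheta/\sin\vartheta$, and that of the last is $-4i\lambda+2i\vartheta/\sin\vartheta$. Since ${\cal A}=0$ at $\vartheta=0$, we get $a_{00}=4\Lambda$.

The other coefficients follow from Eq.~\eqref{dA}. Put $c=1/(2a^2)$ and $n=c(1-\sigma)=(1+z)/4$, so that $n^2=2cn-c/2$. Then
\begin{align}
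a_{10}&=2\sigma\lambda/a-2n\vartheta, & a_{20}&=-2\sigma\lambda/a+(4cn+2n-2c)\vartheta+4acn,\nn\\
a_{11}&=(4cn-2c)\vartheta+2a(2c-1)n, & a_{21}&=-4n^3\vartheta+2a(n-n^2-2n^3),\nn
\end{align}
\be
a_{22}=(12n^4-3c^2)\vartheta+a(12n^4+2n^3+4n^2-2n+cn+3c^2).
\ee
At $\mu=1$ we have $\eth=\partial_\mu$ and $\eth^2=\partial_\mu^2-\partial_\mu$, so the Leibniz rule gives
\begin{align}
\eth^2\eth'^2K={}&\frac{1}{2a}\left[24c^5a_{00}-24c^4a_{10}+4c^3(a_{20}-a_{10}+2a_{11})-4c^2(a_{21}-a_{11})+c(a_{22}-2a_{21}+a_{11})\right]\nn\\
={}&\frac{3\Lambda}{2a^{11}}-\frac{\sigma(3+2a^2)\lambda}{2a^{10}}+\frac{\vartheta}{a}\left[(128c^4+16c^3)n-32c^4-8c^3-c^2\right]\nn\\
&+(104c^4+12c^3-4c)n-20c^4-4c^3-2c^2 .
\end{align}
In the same variables, Eq.~\eqref{E1} is
\be
-\frac{\vartheta}{a}\left[(48c^3+4c^2)n-12c^3-c^2\right]-(48c^3+4c-2)n+12c^3+3c^2+2c .
\ee
The sum of the last two equations is Eq.~\eqref{I1}.

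\section{The quadrupole moments}\label{app:Q}
We apply Green's identity to the correction $h_{ab}$ and a regular tidal perturbation $k_{ab}$ of Kerr in vacuum GR.

\subsection{The tidal perturbation}
Write $X_1\circ X_2=\Delta\,\partial_sX_1\partial_sX_2+(1-x^2)\partial_xX_1\partial_xX_2$. In the Weyl gauge,
\be
ds^2=-f(dt-\omega\,d\varphi)^2+\frac1f\left[e^{2\gamma}\varrho\left(\frac{dr^2}{\Delta}+\frac{dx^2}{1-x^2}\right)+Yd\varphi^2\right].\label{Weyl}
\ee
For the Ernst potential ${\cal E}=f+i\psi=(v-1)/(v+1)$, with $v$ a general function and $D=v\bar v-1$, the vacuum equations are
\begin{gather}
D\,Lv=2\bar v\,v\circ v,\qquad f^2\omega_{,s}=-(1-x^2)\psi_{,x},\qquad f^2\omega_{,x}=\Delta\psi_{,s},\nn\\
\varrho\,\gamma_{,s}=(1-x^2)(sE_1-x\Delta E_2),\qquad \varrho\,\gamma_{,x}=\Delta\left[xE_1+s(1-x^2)E_2\right].\label{vac}
\end{gather}
Here $D^2E_1=\Delta v_{,s}\bar v_{,s}-(1-x^2)v_{,x}\bar v_{,x}$ and $D^2E_2=v_{,s}\bar v_{,x}+v_{,x}\bar v_{,s}$. Kerr has $v=s-bx$, $f=D/(u\bar u)$, $\omega=-2ar(1-x^2)/D$ and $e^{2\gamma}=D/\varrho$.

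The linearized Ernst equations are
\be
D\,L\delta v+2\bar v^2\delta v+2\delta\bar v-4\bar v\,v\circ\delta v=0\label{lin}
\ee
and its conjugate. The polynomials~\eqref{polys} satisfy
\begin{gather}
v\circ v=D,\qquad Lv=2\bar v,\qquad v\circ Y=2\bar vY,\qquad LY=4\varrho,\nn\\
v\circ V=2vY+\tfrac12D\nu,\qquad LV=2\bar v\nu-(6D+4)Y+4\bar v^2\varrho,\qquad v\circ\nu=-8DH .\label{ids}
\end{gather}
It follows that $(\delta v,\delta\bar v)=(Y,\bar V)$ and $(V,Y)$ are complex solutions. Their form is suggested by Tod's description of one-sided type D metrics~\cite{Tod}. For the first solution, Eqs.~\eqref{vac} integrate to
\be
\delta\gamma=\frac{2\bar vY}{D},\qquad
i\,\delta\omega=\frac{8br(1-x^2)\bar vY}{D^2}+\frac YD\left[x(2\bar uD-4su^2-8brxv)+2b(1-x^2)\bar v(v+3)\right].\label{dgo}
\ee
The second solution is the conjugate of the first. We take the real perturbation $k=\beta\,(V,Y)+\bar\beta\,(Y,\bar V)$, with $\beta$ an arbitrary complex constant.

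This perturbation is smooth across the ergosurface $D=0$. For the first solution $\delta D=4\bar vY+D(3\bar vY-2v\varrho)$, so the poles cancel directly in $\delta(e^{2\gamma}/f)$ and $\delta(f\omega)$. They cancel in $\delta g_{\varphi\varphi}$ after using $v\bar v=1$ and $u\bar u=2r$, which hold on $D=0$.

Both $\delta\gamma$ and $\delta\omega$ vanish on the axis and on the horizon. The axis therefore stays regular. The horizon values $\Omega_H=1/\omega$ and $\kappa=|\omega e^\gamma|^{-1}$ are unchanged, and so is the area $4\pi\sigma/\kappa$. The Komar mass of the horizon is~\cite{Tomimatsu}
\be
\sigma+2\Omega_HJ=-\frac{\psi(\sigma,1)-\psi(\sigma,-1)}{4\Omega_H}.
\ee
Since $\delta v=0$ at both poles, $J$ is unchanged as well.

\subsection{Variation of the curvature}
Let ${\cal C}$ be the self-dual Weyl tensor and ${\cal F}$ the self-dual part of $\nabla\xi$, where $\xi=\partial_t$. In vacuum~\cite{Mars},
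\be
\nabla_a{\cal E}\propto{\cal F}_{ab}\xi^b,\qquad \nabla_c{\cal F}_{ab}\propto{\cal C}_{abcd}\xi^d,\qquad {\cal N}\equiv\Box{\cal E}=\frac{(\nabla{\cal E})^2}{f}\propto{\cal F}^2,
\ee
with numerical constants of proportionality. Hence $\nabla{\cal E}\cdot\nabla\ln{\cal N}/f$ is a constant multiple of $w={\cal F}\cdot{\cal C}\cdot{\cal F}/{\cal F}^2$.

On Kerr, ${\cal C}$ has eigenvalues $(w,-w/2,-w/2)$, and ${\cal F}$ is the eigenform of $w$. Because ${\cal C}$ is traceless, ${\rm tr}\,{\cal C}^2=\frac32w^2$ remains true to first order in any vacuum perturbation. Fixing the constant on Kerr, we have to first order
\be
{\cal K}=\frac34\left(\frac{\nabla{\cal E}\cdot\nabla\ln{\cal N}}{f}\right)^2 .
\ee
Write ${\cal N}=4e^{\hat\nu}/u^4$, where $u=v+1$ includes the perturbation. Then $\hat\nu=2\,v\circ\delta v/D-2\delta\gamma$, and $\sqrt{-g}\,{\cal N}=L{\cal E}$ gives
\be
\sqrt{-g}\,{\cal K}=\frac{12L{\cal E}}{u^2}\left[1+\hat\nu-\frac{u\,v\circ\hat\nu}{2D}\right].
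\ee
The variation of the prefactor is ${\cal R}[\delta v]$. By Eqs.~\eqref{ids} and \eqref{dgo}, $\hat\nu=0$ for $(Y,\bar V)$ and $\hat\nu=\nu$ for $(V,Y)$. Therefore
\be
\delta_k(\sqrt{-g}\,{\cal K})=\beta A+\bar\beta B.\label{dK}
\ee
Both $A$ and $B$ are ${\cal O}(1/r)$ at large $r$.

\subsection{Green's identity}
The correction at fixed $M$ and $J$ obeys $\delta G_{ab}[h]={\cal T}_{ab}$, where $\sqrt{-g}\,{\cal T}^{ab}$ is the metric variation of $\sqrt{-g}\,[-2(\nabla\phi)^2+\phi\re(\bar\alpha{\cal K})]$. The perturbation $k$ leaves the kinetic term invariant, since this equals $-2\phi\circ\phi$ in the gauge~\eqref{Weyl}. Thus
\be
\av{\sqrt{-g}\,k^{ab}\delta G_{ab}[h]}=\av{\phi\re\left[\bar\alpha(\beta A+\bar\beta B)\right]}.\label{green}
\ee
No boundary terms arise in this step. At infinity they are ${\cal O}(1/r)$. At the axis and the horizon they are fluxes of a smooth, Killing-invariant vector through surfaces that shrink to zero volume.

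Because $\delta G_{ab}[k]=0$, the left side of Eq.~\eqref{green} is the flux of the symplectic current of $h$ and $k$ through the horizon and infinity. We use the identity of Iyer and Wald~\cite{IW}: the symplectic current of a vacuum perturbation $k$ with $\pounds_\xi g$ is the exterior derivative of the perturbed surface charge of $\xi$. In particular, the flux is invariant under stationary gauge transformations.

\emph{The horizon.} Write $h=h_{\rm s}+\pounds_\xi g$ with $\xi=t(\varepsilon_1\partial_t+\varepsilon_2\partial_\varphi)$. We choose the constants $\varepsilon_i$ so that $h_{\rm s}$ does not change $\kappa$ or $\Omega_H$. Then $h_{\rm s}$ and $k$ are both smooth at the bifurcation surface, and their flux vanishes. The flux of $\pounds_\xi g$ per unit time is the perturbed charge of $\varepsilon_1\partial_t+\varepsilon_2\partial_\varphi$. This is a combination of the changes of the area and of $J$ under $k$, and both are zero.

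\emph{Infinity.} The curvature terms in ${\cal T}_{ab}$ fall off as $r^{-6}$. They change $h$ by at most ${\cal O}(r^{-4}\ln r)$, which carries no flux against $k={\cal O}(r^2)$. The remaining source is $R_{ab}=2\partial_a\phi\,\partial_b\phi$, which has no components along the Killing vectors. We can therefore use the gauge~\eqref{Weyl} at large $r$. The potential ${\cal E}$ obeys the vacuum equation there, and the scalar only adds $-q^2\sin^2\theta/(2r^2)$ to $\gamma$.

With $M$ and $J$ fixed and the origin at the center of mass, the leading terms are
\begin{align}
\delta_h{\cal E}&=-\frac{2mP_2(x)}{r^3}, & \delta_h\omega&=-\frac{3\im m}{r^2}\,x(1-x^2),\nn\\
\delta_k{\cal E}&=-4\beta r^2P_2(x), & \delta_k\omega&=4\im\beta\;r^3x(1-x^2),
\end{align}
for some complex constant $m$. In this gauge $\sqrt{-g}R$ equals $-f\circ f/(2f^2)+f^2\omega\circ\omega/(2Y)$ up to a divergence, so $\gamma$ does not contribute. The flux is
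\be
\int_{-1}^1dx\left[-r^2(\delta_kf\,\partial_r\delta_hf-\delta_hf\,\partial_r\delta_kf)+\frac{\delta_k\omega\,\partial_r\delta_h\omega-\delta_h\omega\,\partial_r\delta_k\omega}{1-x^2}\right]=16\re(\bar\beta m).
\ee
Since $\beta$ is arbitrary, Eq.~\eqref{green} gives
\be
m=\frac1{16}\av{\phi\,(\alpha\bar A+\bar\alpha B)}.\label{m}
\ee

Finally, the scalar term in $\gamma$ contributes to the Geroch-Hansen quadrupole, so that $\delta M_2+iS_2=m-Mq^2/3$~\cite{PapSot}. The coefficient can be confirmed on the spherical Einstein-scalar solution, which has $M_2=0$ and $m=Mq^2/3$. The real parts of $Z$, $A$ and $B$ are even in $x$ and their imaginary parts are odd. Separating Eq.~\eqref{m} into real and imaginary parts then gives Eqs.~\eqref{M2} and \eqref{S2}.

\section{Convergence of the spin expansion}\label{app:conv}
The variable $\zeta_0=\tan(\vartheta/2)$ maps the $\chi$ plane, cut along the real half-lines $|\chi|\geq1$, onto the unit disk. Inside the disk $\re\sigma>0$, and at $\mu=1$ we have $\re y_\pm=\re[2/(1\pm i\zeta_0)]>1$.

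Write every integral in terms of $d=s-\sigma\geq0$, and read a bar as $b\to-b$. Each term in
\be
\frac{\ell_\tau}{\Pi}=\frac{d}{1+2\sigma\tau}+y_+(\tau)\xi_++y_-(\tau)\xi_-\label{pos}
\ee
has nonnegative real part. This gives $|\ell_\tau|\geq C(1+d)(1+\tau)^2$ with $C>0$, uniformly on compact subsets of the disk and for complex $\mu$ near $1$. By Cauchy's estimate in $\mu$, $Z$ is holomorphic in $\zeta_0$ and of order $(1+d)^{-1}$. The same is true of ${\cal S}$, $A$ and $B$, because $\re u>1+d$.

The integrals $I_1$ and $I_2$, and those in Eqs.~\eqref{M2} and \eqref{S2}, are therefore holomorphic in the cut plane. Their Taylor series converge for $|\chi|<1$, and so do those of Eqs.~\eqref{S}--\eqref{Om}. By Eq.~\eqref{near}, both $I_1+I_2$ and $I_1-I_2$ are singular at $\chi=1$, so their radius of convergence is exactly one.

For real spins up to extremality, Eq.~\eqref{pos} gives $|\ell_\tau|\geq C(1+\tau)[1+d(1+\tau)]$ with $C$ independent of $\sigma$. Hence $|Z|$ is bounded by a constant times $\ln(1+1/d)$, while $A$ and $B$ remain of order $(1+d)^{-1}$. The product is integrable, and by dominated convergence $M_2$ and $S_2$ have finite limits as $\chi\to1$.

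\begin{thebibliography}{99}
\bibitem{PMCC} P.~Pani, C.~F.~B.~Macedo, L.~C.~B.~Crispino and V.~Cardoso, Phys. Rev. D {\bf 84}, 087501 (2011).
\bibitem{YP} N.~Yunes and F.~Pretorius, Phys. Rev. D {\bf 79}, 084043 (2009); K.~Konno, T.~Matsuyama and S.~Tanda, Prog. Theor. Phys. {\bf 122}, 561 (2009).
\bibitem{YS} N.~Yunes and L.~C.~Stein, Phys. Rev. D {\bf 83}, 104002 (2011).
\bibitem{YYT} K.~Yagi, N.~Yunes and T.~Tanaka, Phys. Rev. D {\bf 86}, 044037 (2012).
\bibitem{AY} D.~Ayzenberg and N.~Yunes, Phys. Rev. D {\bf 90}, 044066 (2014).
\bibitem{Maselli} A.~Maselli, P.~Pani, L.~Gualtieri and V.~Ferrari, arXiv:1507.00680.
\bibitem{CR} P.~A.~Cano and A.~Ruip\'erez, JHEP {\bf 05}, 189 (2019); see also arXiv:2111.04750.
\bibitem{CGMR} P.~A.~Cano, B.~Ganchev, D.~R.~Mayerson and A.~Ruip\'erez, arXiv:2208.01044.
\bibitem{KKR} B.~Kleihaus, J.~Kunz and E.~Radu, Phys. Rev. Lett. {\bf 106}, 151104 (2011). For Chern-Simons gravity see T.~Delsate, C.~Herdeiro and E.~Radu, Phys. Lett. B {\bf 787}, 8 (2018).
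\bibitem{LCY} K.~K.-H.~Lam, A.~K.-W.~Chung and N.~Yunes, Phys. Rev. Lett. {\bf 136}, 021401 (2026); Phys. Rev. D {\bf 113}, 024030 (2026).
\bibitem{LHorY} K.~K.-H.~Lam, G.~T.~Horowitz and N.~Yunes, arXiv:2608.05268.
\bibitem{RS} H.~S.~Reall and J.~E.~Santos, JHEP {\bf 04}, 021 (2019).
\bibitem{HLY} J.~Hu, D.~Li and N.~Yunes, arXiv:2610.02004.
\bibitem{LHY} D.~Li, J.~Hu and N.~Yunes, arXiv:2610.37515.
\bibitem{HPS} P.-J.~Hu, Y.~Pang and R.~J.~Saskowski, arXiv:2612.06924.
\bibitem{ChenStein} B.~Chen and L.~C.~Stein, arXiv:1802.02159.
\bibitem{CD} P.~A.~Cano and M.~David, arXiv:2303.13286.
\bibitem{PS} K.~Prabhu and L.~C.~Stein, Phys. Rev. D {\bf 98}, 021503 (2018).
\bibitem{Ryan} F.~D.~Ryan, Phys. Rev. D {\bf 52}, 5707 (1995).
\bibitem{Aomoto} K.~Aomoto, Nagoya Math. J. {\bf 88}, 55 (1982).
\bibitem{Tod} P.~Tod, arXiv:2003.03234.
\bibitem{Tomimatsu} A.~Tomimatsu, Prog. Theor. Phys. {\bf 70}, 385 (1983).
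\bibitem{Mars} M.~Mars, Class. Quantum Grav. {\bf 16}, 2507 (1999).
\bibitem{IW} V.~Iyer and R.~M.~Wald, Phys. Rev. D {\bf 50}, 846 (1994).
\bibitem{PapSot} G.~Pappas and T.~P.~Sotiriou, Phys. Rev. D {\bf 91}, 044011 (2015).
\end{thebibliography}
\end{document}
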